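\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\wtp}{\mathfrak{w}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\title[Cells and cancellation in Hilbert schemes]{Affine cells and cancellation \\ in the Hilbert schemes of a plane branch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
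Oblomkov, Rasmussen and Shende stratified the nested Hilbert schemes of a torus knot singularity by affine spaces, and asked whether the resulting absence of cancellation in the weight polynomials persists for all algebraic knots. We extend the stratification, with an explicit dimension formula, to flags of any length on the branches with Puiseux characteristic $(n;m,m+1)$.

We then answer the question in the negative. For an infinite family of branches with two Puiseux pairs, the weight polynomial of some punctual Hilbert scheme has an exponentially large negative coefficient. The proof plays a bound on the dimensions of the Hilbert schemes against a Brownian limit law for their point counts.
\end{abstract}

\maketitle

\section{Overview}

Fix a unibranch germ $X$ of a complex plane curve, with complete local ring $R\subset\CC[[\tau]]$, maximal ideal $\mm$, semigroup $\Gamma$, and $\delta=\dim\CC[[\tau]]/R$. The ideals of colength $l$ form the Hilbert scheme $X^{[l]}$. The pairs $I_0\supset I_1\supset\mm I_0$ of colengths $l$ and $l+j$ form the nested Hilbert scheme $X^{[l\le l+j]}$. Oblomkov, Rasmussen and Shende \cite{ORS} conjectured that the weight polynomials $\wtp$ of these spaces compute the HOMFLY homology of the link of $X$.

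Their main theorem \cite[Theorem 5]{ORS}, which builds on work of Piontkowski \cite{Pi}, concerns the case where the link is a torus knot. It says that fixing the orders of the elements of $I_0$ and $I_1$ cuts $X^{[l\le l+j]}$ into affine spaces of explicit dimensions. The weight polynomials are then polynomials in $q=\wtp(\mathbb{A}^1)$ with nonnegative coefficients, so nothing cancels on passing to Euler characteristics. In the remark following the theorem they ask whether this is true for every algebraic knot.

We first enlarge the class of branches for which the theorem holds. Following \cite{GMO}, call $X$ \emph{generic} if it has a parameterization
\[x=\tau^n,\qquad y=\tau^m+\epsilon\tau^{m+1}+\cdots\]
in which $\epsilon\ne0$ or $\gcd(n,m)=1$.

\begin{theorem}\label{thm:cells}
Let $X$ be generic, and let $\ii_0\supset\dots\supset\ii_k$ be cofinite subsets of $\Gamma$ with $\ii_0+\{n,m\}\subset\ii_k$. Let $\gamma$ run over $\ii_0\setminus(\ii_0+n)$, and write $\ii(\gamma)$ for the smallest $\ii_j$ containing $\gamma$. Consider the locus of flags of ideals $I_0\supset\dots\supset I_k\supset\mm I_0$ in which $I_j$ has set of orders $\ii_j$.

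This locus is nonempty if and only if every residue class modulo $\gcd(n,m)$ contains some $\gamma$ with $\gamma+m+1\in\ii_k$. It is then an affine space of dimension
\[\sum_\gamma\#(\ZZ_{>\gamma}\setminus\ii(\gamma))-\sum_\gamma\#(\ZZ_{>\gamma+m}\setminus\ii_k)-\#(\ii_0\cap[0,2\delta)).\]
\end{theorem}

For $k=1$ and $\gcd(n,m)=1$ these are the cells of \cite{ORS}. For generic $X$, the compactified Jacobian was paved by Gorsky, Mazin and Oblomkov \cite{GMO}, who introduced the condition on residue classes and asked about flagged versions. The case $k=0$ is due to Deng and Su \cite{DS}.

For arbitrary branches, the known results on signs favor a positive answer to the question. When $l\ge2\delta$, the space $X^{[l]}$ is homeomorphic to the compactified Jacobian $\overline J$ of a rational curve whose only singularity is $X$, and Kivinen and Tsai \cite{KT} proved that $\wtp(\overline J)$ has nonnegative coefficients. Su \cite{Su} has disproved the conjecture of \cite{ORS}, but he does so by finding odd classes in link homology, which leaves the question open. Our main result is that the answer is no, already with two Puiseux pairs.

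\begin{theorem}\label{thm:neg}
Let $m\ge47$ be odd, and let $B$ be an integer, sufficiently large in terms of $m$. There is an $N$ such that the following holds for all sufficiently large $d$. If $X$ has Puiseux characteristic
\[(2d;\ md,\ (m+B)d+1),\]
then every $\wtp(X^{[l]})$ is a polynomial in $q$, and for some $l<\delta$ it has a coefficient less than $-d^{-N}\chi(\overline J)$. Here $\chi(\overline J)\ge2^{d-1}$.
\end{theorem}

Such an $X^{[l]}$ has no stratification by affine spaces, or by bijective images of them, and does not even have the class of such a variety in the Grothendieck ring. The series of \cite{ORS} is in these cases not the Poincar\'e series of any graded vector space. Note that the same family with $B=0$ is covered by Theorem~\ref{thm:cells}.

\begin{remark}
Cherednik \cite{Ch} conjectures that $(1-u)\sum u^l\wtp(X^{[l]})$ is a specialization of the DAHA superpolynomial, whose positivity was conjectured in \cite{CD}. A negative coefficient in this numerator would not settle the question of \cite{ORS}, since it might disappear on dividing by $1-u$. Theorem~\ref{thm:neg} shows that negative coefficients survive the division. Our argument does not give explicit values of $B$ and $d$.
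\end{remark}

We outline the proof. The weight polynomials are encoded in a symmetric polynomial $P_X(s,t)$, which we regard as a signed measure on the plane. Put
\[A=(m-1)/2,\qquad c_*=2\sqrt2/3.\]
In Section~\ref{sec:cabling} we express $P_X$ in terms of a torus link and a torus knot. A dimension count then shows that every monomial of $P_X$ has total degree at least $c_*(B-1+2\sqrt2A)d^{3/2}-O(d)$. On the other hand, as $d\to\infty$ the moments of $P_X$ are asymptotic to those of a law defined by a Brownian bridge. This law reaches down to total degree $c_*\vartheta d^{3/2}$, where $\vartheta$ is about $B+\frac83A$. Since $\frac83<2\sqrt2$, the two statements cannot both hold without signs.

\section{Cells for generic branches}

In this section we prove Theorem~\ref{thm:cells}. Instead of writing equations for the generators of the ideals, we keep a flag of monomial modules fixed and move the curve.

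Let $e=\gcd(n,m)$ and $\fg=\mathrm{End}_{\CC((x))}\CC((\tau))$. The degree $r$ part $\fg_r$ consists of the operators $\tau^j\mapsto f(j)\tau^{j+r}$ with $f$ an $n$-periodic function, and we identify the operator with $f$. Write $\bar f$ for the average of $f$ under translation by $e\ZZ$. The commutator with $\tau^m$ maps $\fg_r$ onto $\{\bar f=0\}\subset\fg_{m+r}$, and its kernel consists of the $e$-periodic functions.

As $R$ is Gorenstein, there is a linear form $\omega$ on $\CC((\tau))$ which kills $\tau^{2\delta}\CC[[\tau]]$, has $\omega(\tau^{2\delta-1})=1$, and is such that a fractional ideal lies in $R$ exactly when $\omega$ kills it. Let $U=1+\fg_{>0}$, and consider the orbit
\[\mathcal O=\{(y',\omega')=(u^{-1}yu,\ \omega\circ u)\mid u\in U\}.\]
For $r\ge1$ we call $(y'_{m+r},\,\omega'(\tau^{2\delta-1-r}))\in\fg_{m+r}\oplus\CC$ the $r$th \emph{level} of $(y',\omega')$. Let $\fz_r\subset\fg_r$ consist of the $e$-periodic functions vanishing at $2\delta-1-r$. Put $U_1=U$, and $U_r=1+\fz_{r-1}+\fg_{\ge r}$ for $r\ge2$.

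\begin{lemma}\label{lem:levels}
The stabilizer of the first $r-1$ levels of any point of $\mathcal O$ is $U_r$. It acts on the $r$th level by translations, which fill the space $L_r$, where $L_1=\{\bar f=0\}\oplus\CC$ and $L_r=\{\sum_{j\bmod n}f(j)=0\}\oplus\CC$ for $r\ge2$.
\end{lemma}

\begin{proof}
Let $u=1+\zeta+\xi+\cdots\in U_r$, with $\zeta\in\fz_{r-1}$ and $\xi\in\fg_r$; take $\zeta=0$ if $r=1$. Since $u^{-1}y'u-y'=u^{-1}[y',u]$, it fixes the lower levels and translates the $r$th by
\begin{equation}\label{eq:translate}
\Big([\tau^m,\xi]+[y'_{m+1},\zeta],\ \ \xi(2\delta-1-r)+\omega'(\tau^{2\delta-2})\,\zeta(2\delta-1-r)\Big).
\end{equation}
The case $r=1$ shows that $\bar y'_{m+1}=\epsilon$ throughout $\mathcal O$. So the average of the first component of \eqref{eq:translate} is $j\mapsto\epsilon(\zeta(j)-\zeta(j+1))$. This has sum zero, and by genericity it determines $\zeta$. Hence \eqref{eq:translate} lies in $L_r$, and vanishes exactly when $\zeta=0$ and $\xi\in\fz_r$, that is, when $u\in U_{r+1}$. Finally $\dim U_r/U_{r+1}=\dim L_r$.
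\end{proof}

Thus $U\cong\mathcal O$, and $\mathcal O$ is described by requiring the $r$th level to lie in a coset of $L_r$ which depends polynomially on the lower levels.

\begin{proof}[Proof of Theorem~\ref{thm:cells}]
Let $I_j^0$ be the monomial $\CC[[x]]$-module with orders $\ii_j$. Let $\fp\subset\fg$ be the stabilizer of this flag, and $\fh=\{\xi\mid\xi I_0^0\subset I_k^0\}$. The flags of $\CC[[x]]$-modules with the given orders and with $xI_0\subset I_k$ form the Schubert cell $U/(1+\fp_{>0})$. The flag $uI^0_\bullet$ belongs to our locus when $u^{-1}yu\in\fh$ and $\omega\circ u$ kills $I^0_0$. As $\tau^m\in\fh$ and $2\delta-1\notin\Gamma$, this says that each level lies in the space
\[H_r=\fh_{m+r}\oplus\begin{cases}0&\text{if }2\delta-1-r\in\ii_0,\\ \CC&\text{otherwise.}\end{cases}\]
Now $\fh_{m+r}$ is spanned by the indicator functions of the classes $\gamma+n\ZZ$ with $\gamma+m+r\in\ii_k$. The largest $\gamma$ always qualifies, so $H_r$ is transverse to $L_r$ for $r\ge2$. Likewise $H_1$ meets the coset $\bar f=\epsilon$ exactly under the condition in the theorem, and is then transverse to $L_1$. This proves the criterion for nonemptiness.

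It remains to divide by $1+\fp_{>0}$. The translations \eqref{eq:translate} with $\zeta,\xi\in\fp$ form a subspace $T_r\subset H_r\cap L_r$, which may depend on the first level. However, the subspace $T^0_r$ given by $\zeta=0$ is fixed, and averaging maps $T_r/T_r^0$ isomorphically onto a fixed space. So there is a fixed linear surjection $\varpi_r$ from $H_r$ which restricts to an isomorphism on every $T_r$. Normalizing one level at a time, we find that each orbit has a unique point at which all $\varpi_r$ vanish, and that this point depends algebraically on the starting point.

These points form an affine space, to which the $r$th level contributes $\dim(H_r\cap L_r)-\dim T_r$ coordinates. This number is zero for large $r$. The total is
\[\sum_r(\dim L_r-\dim T_r)-\sum_r\operatorname{codim}H_r=\dim\fg_{>0}/\fp_{>0}-\sum_r\operatorname{codim}H_r.\]
Since $\fp_r$ is spanned by the classes of those $\gamma$ with $\gamma+r\in\ii(\gamma)$, this is the stated dimension.
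\end{proof}

\section{Hilbert schemes and lattices}\label{sec:lattices}

We now begin the proof of Theorem~\ref{thm:neg}. We count points over a finite field $\FF=\FF_q$ whose characteristic is large compared with all the discrete data. This section collects three tools.

\subsection{The generating series}
Let $R=\FF[[x]][y]/(f)$ be reduced, with $f$ monic in $y$. Let $V$ be its ring of fractions, $O$ its normalization, $\delta=\dim O/R$, and $k_1,\dots,k_\ell$ the degrees of the residue fields of $O$. A \emph{lattice} is a finitely generated $R$-submodule $M$ spanning $V$. Put
\[a(M)=\dim M/(M\cap O),\qquad b(M)=\dim O/(M\cap O),\qquad\deg M=a(M)-b(M).\]
Throughout we use the variables
\[s=u,\qquad t=1/(uq).\]
Gorenstein duality matches ideals with lattices containing $1$, so we may define
\[Z_R=t^\delta\sum_{I\subset R}u^{\dim R/I}=q^{-\delta}\sum_{M\ni1}u^{\deg M},\qquad P_R=Z_R\prod_i(1-s^{k_i}).\]

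The following formula is essentially due to Galkin and St\"ohr; see \cite{St}. For $1/q<u<1$,
\begin{equation}\label{eq:average}
P_R=\prod_i\frac{(1-s^{k_i})(1-t^{k_i})}{1-(st)^{k_i}}\cdot q^{-\delta}\sum_Ms^{a(M)}t^{b(M)}.
\end{equation}
Indeed, give $O$ volume one. Averaging over $O^\times$ replaces the condition $1\in M$ by the weight $\operatorname{vol}(M\cap O^\times)/\operatorname{vol}(O^\times)$. Write the indicator function of $O^\times$ as the alternating sum of those of the $gO$, with $g$ a product of distinct uniformizers, and substitute $gM$ for $M$ in each term. Then use $u^{\deg M}\operatorname{vol}(M\cap O)=s^{a(M)}t^{b(M)}$. The argument is unchanged if lattices are counted with a $V^\times$-invariant weight. Duality, normalized so as to fix $O$, exchanges $a$ and $b$. Hence $P_R$ is symmetric in $s$ and $t$.

\subsection{Graded lattices}
Suppose $V$ is the completion of an $\RR$-graded space in which $x$ has degree $1$. Suppose that $y$ has a leading term $y_0$ of degree $\sigma>0$ which is regular semisimple in $\fg=\mathrm{End}_{\FF((x))}V$. Take a $y_0$-stable graded chain $M_1\supset M_2\supset\dots\supset xM_1$ of $\FF[[x]]$-lattices, with stabilizer $\fp\subset\fg$. Choose an adapted homogeneous basis $e_i$ of $M_1$, which we call the \emph{generators}. Let $\nu_i$ be the degree of $e_i$, and $w_i$ the last index with $e_i\in M_{w_i}$. Then
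\begin{equation}\label{eq:gp}
\dim(\fg/\fp)_r=\#\{(i,j,c)\mid\nu_i-\nu_j-c=r,\text{ where }c\in\ZZ_{\ge1},\text{ or }c=0\text{ and }w_i<w_j\}.
\end{equation}

\begin{lemma}[\cite{GKM}]\label{lem:gkm}
The number of $y$-stable chains with associated graded $M_\bullet$ is $q^D$, where $D=\dim(\fg/\fp)_{(0,\sigma]}$. The $y_0$-stable graded chains with the same graded dimensions as $M_\bullet$ form a smooth variety of dimension $\dim(\fg/\fp)_0-\dim(\fg/\fp)_\sigma$.
\end{lemma}

\begin{proof}
Both claims follow by solving for stability degree by degree, once we know that $\operatorname{ad}y_0:(\fg/\fp)_r\to(\fg/\fp)_{r+\sigma}$ is onto for $r\ge0$. Under the constant term of the trace form, the dual of the cokernel consists of topologically nilpotent elements of degree $-r-\sigma<0$ commuting with $y_0$. These are nilpotent and semisimple, hence zero.
\end{proof}

\subsection{An inequality}
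Our dimension bounds come from the following.

\begin{lemma}\label{lem:energy}
For $c>0$ and real $\nu_1,\dots,\nu_N$ we have, with an absolute implied constant,
\[\sum_i|\nu_i|+2\sum_{i<j}(c-|\nu_i-\nu_j|)_+\ \ge\ c\,\big(c_*N^{3/2}-O(N)\big).\]
\end{lemma}

\begin{proof}
Cut $\RR$ into intervals of length $c$ with a uniformly random offset, numbered so that the zeroth contains $0$. If the $k$th contains $n_k$ of the points, the left side is at least $c\,\EE\sum_k(n_k^2+|k|n_k)-2cN$. Now sum the inequality $n_k^2+|k|n_k\ge rn_k-\frac14(r-|k|)_+^2$ over $k$, with $r=\sqrt{2N}$.
\end{proof}

\section{Cabling}\label{sec:cabling}

Fix $m=2A+1$. Let $R'=\FF[[\pi]][z]/(f')$ be reduced, with $f'$ monic of degree $d$ and $z$ a unit. Its \emph{cable} is the subring $R=\FF[[x,y]]$, where
\[x=\pi^2/z,\qquad y=\pi x^A,\qquad\text{so that}\quad y^2=zx^m.\]
Over $\FF[[x]]$, the ring $R'$ has the basis $z^i,\pi z^i$ with $0\le i<d$, and $R$ has the basis $x^{mi}z^i,x^{mi+A}\pi z^i$. Thus the two rings have the same $V$ and $O$, and
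\begin{equation}\label{eq:delta}
\delta-\delta'=md^2-(A+1)d.
\end{equation}
Introduce variables $Y_1,Y_2,\dots$ and set
\[F_{R'}=q^{-\delta'}\sum_{M_\bullet}u^{\deg M_1}\prod_iY_i^{\dim M_i/M_{i+1}},\]
summed over chains $M_1\supset M_2\supset\cdots$ of $R'$-lattices which stabilize at $\pi M_1$ and have $1\in M_1$. The aim of this section is the following statement.

\begin{proposition}\label{prop:cable}
There is a $\CC(u)$-linear form $\Lambda$ on series of degree $d$ in $Y$, depending only on $m$, $d$ and $q$, such that $Z_R=\Lambda(F_{R'})$ for all $R'$.
\end{proposition}

Recursions of this kind are known for compactified Jacobians \cite{KT} and for Quot schemes of the normalization \cite{Ob}. Here we must also follow the vector $1\in V$. We adapt the descent method of Waldspurger and DeBacker \cite{DeB}.

\subsection{Nilpotent pairs}
Let $G$ be a finite dimensional $\RR/\ZZ$-graded vector space over $\FF$. Consider pairs $(\xi,v)$, with $\xi$ a nilpotent endomorphism of a fixed degree and $v\in G_0$. A \emph{flag function} assigns to $(\xi,v)$ the number of finite decreasing graded filtrations $(W_i)_{i\in\ZZ}$ of $G$, of prescribed graded dimensions, such that $\xi W_i\subset W_{i+1}$ and $v\in W_0$.

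\begin{lemma}\label{lem:flags}
The flag functions span the functions of $(\xi,v)$ invariant under graded automorphisms of $G$.
\end{lemma}

\begin{proof}
A pair has a canonical flag: $W_0$ is obtained by applying the centralizer algebra of $\xi$ to $v$, and the other $W_i$ are its images and preimages under powers of $\xi$. This flag is graded and defined over $\FF$. Forget the grading, and let $\mathbf O$ be the geometric $GL(G)$-orbit of the pair. By \cite[Proposition 3.3]{AH}, the pairs admitting a flag of these dimensions form the closure of $\mathbf O$, and those in $\mathbf O$ admit only one.

So the flag function with the graded dimensions of the canonical flag is $1$ at our pair and vanishes outside the closure of $\mathbf O$. The lemma follows by triangularity if its support meets $\mathbf O$ in a single graded orbit. Take two pairs in this intersection; we may assume they have the same flag. Let $E$ be the vector space of all pairs, graded or not, compatible with this flag. The stabilizer of the flag is transitive on the open set $E\cap\mathbf O$. Its isotropy groups are open subsets of affine spaces, hence smooth, so its Lie algebra surjects onto $E$ at either pair.

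Taking graded parts, both pairs have open orbits in the graded part of $E$ under the graded stabilizer. They are therefore conjugate over $\overline\FF$. As the isotropy groups are connected, Lang's theorem shows they are conjugate over $\FF$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:cable}}
Given $\nu\in\RR^{2d}$, a basis $e_i$ of $V$ over $\FF((x))$ defines a decreasing filtration $(V^r)_{r\in\RR}$ in which $x^ce_i$ has degree $\nu_i+c$. We say it has \emph{type} $\nu$. For $\sigma\ge0$, let $Z(\nu,\sigma)=\sum u^{\deg V^0}$, summed over the filtrations of type $\nu$ with
\[yV^r\subset V^{r+\sigma}\ \text{ for all }r,\qquad1\in V^0.\]
Then $Z(0,0)=q^\delta Z_R$. For $\sigma=m/2$ the first condition reads $\pi V^r\subset V^{r+1/2}$. It forces the unit $z=\pi^2/x$ to preserve each $V^r$, and so $\pi V^r=V^{r+1/2}$. Hence $Z(\nu,m/2)$ is either zero or a coefficient of $q^{\delta'}F_{R'}$, according to $\nu$. By \eqref{eq:delta}, it suffices to write each $Z(\nu,\sigma)$ with $\sigma<m/2$ as a $\CC[u^{\pm1}]$-combination of series $Z(\nu'',m/2)$, in a way independent of $R'$.

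Consider the affine functions
\[\nu_i+c,\qquad\nu_i-\nu_j+c,\qquad\nu_i-\nu_j+c-\sigma,\qquad\sigma-m/2\qquad(c\in\ZZ).\]
Their zeros cut $\RR^{2d+1}$ into bounded faces, whose vertices have bounded denominators. Choose a vertex $(\nu',\sigma')$ of the face containing $(\nu,\sigma)$ with $\sigma'\ge\sigma$; then $\sigma'\le m/2$. Any of the functions which is nonnegative at $(\nu,\sigma)$ is nonnegative at the vertex, and any which is positive at the vertex is positive at $(\nu,\sigma)$.

Consequently a filtration counted by $Z(\nu,\sigma)$ determines, through the same basis, one counted by $Z(\nu',\sigma')$, and $\deg V^0$ changes by a constant. Let $G=\bigoplus_{r\in\RR/\ZZ}V^r/V^{>r}$ for the latter filtration. It carries an endomorphism $\bar y$ of degree $\sigma'$ and a vector $v\in G_0$, induced by $y$ and $1$. The size of the fibre is an invariant function $\varphi(\bar y,v)$, independent of $R'$. It counts the graded flags in $G$, with jumps $\nu-\nu'$, for which $\bar y$ has degree at least $\sigma-\sigma'$ and $v$ has degree at least $0$.

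Suppose $\sigma'<m/2$. Then $\bar y$ is nilpotent, since $y^2/x^m$ is integral. By Lemma~\ref{lem:flags} we may replace $\varphi$ with a flag function. Use the flag to refine the filtration, raising degrees on $W_i/W_{i+1}$ by $i\varepsilon$ for a small $\varepsilon>0$. The sum becomes a power of $u$ times some $Z(\nu'',\sigma'+\varepsilon)$, and we repeat the procedure. This case occurs only finitely often, as $\sigma'$ increases strictly within a finite set.

Suppose $\sigma'=m/2>\sigma$. For each flag counted by $\varphi$, the admissible $\bar y$ form a vector space. Its annihilator under the trace form consists of operators which strictly raise the flag, and so are nilpotent. Thus the Fourier transform of $\varphi$ in $\bar y$ is supported on nilpotent pairs. Apply Lemma~\ref{lem:flags} to it and transform back. This writes $\varphi$ as a combination of functions counting flags with $\bar yW_i\subset W_i$ and $v\in W_0$. Refining as before, these give powers of $u$ times series $Z(\nu'',m/2)$. \qed

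\section{Torus links}\label{sec:links}

In this section we study $\Lambda$ on symmetric functions. As in \cite{Ob}, we evaluate it on homogeneous curves. Implied constants may depend on $m$.

For $\rho=(k_1,\dots,k_\ell)$ with sum $d$, take $R'=\prod_i\FF_{q^{k_i}}[[\pi]]$ and $z=(\alpha_i)$, where the $\alpha_i$ are nonzero generators of these fields with distinct minimal polynomials. Then $F_{R'}=\prod_ip_{k_i}/(1-u^{k_i})$, with $p_k$ the power sums in $Y$. Writing $P_\rho$ for $P_R$, we get
\begin{equation}\label{eq:lambda}
\Lambda(p_\rho)=P_\rho.
\end{equation}

\begin{proposition}\label{prop:links}
$P_\rho$ is given by an element of $\QQ(s,t)$ which is independent of $q$ and regular at $(0,0)$ and $(1,1)$. Moreover:
\begin{enumerate}
\item It vanishes at $(0,0)$ to order at least $c_*A(2d)^{3/2}-O(d)$.
\item Define $P^c$ by requiring $P_\rho$ to be the sum, over set partitions of $\{1,\dots,\ell\}$, of the product over the blocks $S$ of $P^c(k_i:i\in S)$. Then $P^c(k_1,\dots,k_\ell)$ vanishes at $(1,1)$ to order at least $2\ell-2$. Its Taylor coefficients of order $j$ there are $O_j(C^{k_1+\dots+k_\ell})$, where $C$ depends only on $m$.
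\end{enumerate}
\end{proposition}

The vanishing in (2) is in the spirit of the exponential formula of \cite{MSV}. We argue directly in order to get the bounds.

\begin{proof}
Give $\pi$ degree $1/2$, so that $y$ is homogeneous of degree $m/2$.

\emph{One component.} Let $T=\FF_{q^k}=\FF[\alpha]$. In the basis $x^i,\pi x^i$, a graded lattice is a sequence of subspaces $M_j\subset T$, zero for $j\ll0$ and equal to $T$ for $j\gg0$, with
\[M_j\subset M_{j+2},\qquad M_j\subset M_{j+m}\ \ (j\text{ even}),\qquad\alpha M_j\subset M_{j+m}\ \ (j\text{ odd}).\]
Its \emph{type} is $\mathbf d=(d_j)=(\dim M_j)$, and it has $n_j=d_j-d_{j-2}$ generators of degree $j/2$. If $n_j\ne0$ and the next $2m$ of these numbers vanish, then $M_j$ is $\alpha$-stable. So $M_j=T$, and no further generators occur. Hence at most $(2m+1)^{2k}$ types occur, up to translation.

Let $\Phi_{\mathbf d}$ be the number of graded lattices of type $\mathbf d$. Refine the even and odd $M_j$ to two complete flags. The conditions involving $m$ restrict two relative positions to subsets $S,S'$ of the symmetric group, with
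\[\frac{|S||S'|}{\prod n_j!}=\prod_j\binom{d_{j+m}-d_{j-2}}{n_j}\le2^{(m+2)k},\qquad\Phi_{\mathbf d}\prod_j[n_j]_q!=\sum_{S\times S'}\operatorname{tr}(\alpha T_wT_{w'}).\]
Here $\alpha$ and the Hecke operators $T_w$ act on functions on complete flags. By \cite{GP}, cyclicity and the relation $T_i^2=(q-1)T_i+q$ reduce each trace to traces $\operatorname{tr}(\alpha T_w)$ with $w$ of minimal length in its conjugacy class. Each resulting term uses the relation at most $k^2$ times. If such a $w$ lies in a proper parabolic subgroup, the trace is zero because $\alpha$ is irreducible. Otherwise $w$ is a Coxeter element, and the trace is $[k]_q$, the number of flags generated under $\alpha$ by a line.

So $\operatorname{tr}(\alpha T_wT_{w'})$ is a polynomial in $q$, bounded for complex $q$ near $1$ by $(|q|+|q-1|)^{k^2}|[k]_q|$. It follows that $\Phi_{\mathbf d}$ is a rational function of $q$ with integer values, hence a polynomial. It is $O(k2^{(m+2)k})$ when $|q-1|$ is at most a small constant times $k^{-2}$.

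\emph{Several components.} Shift the grading of the $i$th component by a small $\varepsilon_i\ge0$, increasing with $i$. Graded lattices are then direct sums, and $a(M)$, $b(M)$ can be read from the associated graded of $M$. By Lemma~\ref{lem:gkm}, the number of lattices with types $\mathbf d_1,\dots,\mathbf d_\ell$ is $q^D\prod\Phi_{\mathbf d_i}$, and by \eqref{eq:gp} the exponent $D$ is a sum over pairs of generators. If the degrees in component $i$ exceed those in component $i'$ by more than $m$, the pairs between the two contribute $2mk_ik_{i'}$. This is also the cross term in \eqref{eq:delta}. Therefore
\[\delta-D=\sum_ic(\mathbf d_i)+\sum_{i<i'}c(\mathbf d_i,\mathbf d_{i'}),\]
where the terms are invariant under simultaneous translation, and $c(\mathbf d_i,\mathbf d_{i'})$ vanishes for components separated in this way.

Substitute this in \eqref{eq:average}. Expand $\prod_{i<i'}(st)^{c(\mathbf d_i,\mathbf d_{i'})}$ as a sum over graphs on $\{1,\dots,\ell\}$, with a factor $(st)^{c(\mathbf d_i,\mathbf d_{i'})}-1$ for each edge. The connected graphs give $P^c$. Put $\kappa=\sum k_i$. Up to simultaneous translation, only $O_\ell(\kappa^\ell(2m+1)^{2\kappa})$ tuples of types contribute to $P^c$, and their generators span an interval of length $O(\kappa)$.

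Under translation, $a-b$ moves in steps of $\kappa$, and one of $a,b$ is eventually zero in either direction. So the sum of $s^at^b$ over translations is a polynomial divided by $(1-s^\kappa)(1-t^\kappa)$, and it vanishes on $st=1$. The edges supply at least $\ell-1$ further factors $1-st$. Thus $P^c$ is a Laurent polynomial times
\[\frac{(1-st)^\ell}{(1-s^\kappa)(1-t^\kappa)}\prod_i\frac{(1-s^{k_i})(1-t^{k_i})}{1-(st)^{k_i}}.\]
This proves rationality and the vanishing in (2). Now let $|s-1|=3|t-1|$ be a small constant times $\kappa^{-2}$. All exponents which occur are $O(\kappa^2)$, and each denominator is at least a constant times $\kappa^{-2}$. So $P^c$ is bounded there by a polynomial in $\kappa$, depending on $\ell$, times $((2m+1)^22^{m+2})^\kappa$. Cauchy's estimate completes (2).

For (1), use the unshifted grading. There are $d$ generators of integer degree and $d$ of half-integer degree. The number of lattices with given degrees $\nu_i$ is a polynomial in $q$ by the above. By Lemma~\ref{lem:gkm}, its degree is at most $\dim(\fg/\fp)_{[0,m/2)}$. A pair of generators at distance $\eta$ contributes $\min(\lfloor\eta\rfloor,A+1)$ to this dimension if $\eta\in\ZZ$, and $\min(\lfloor\eta\rfloor,A)$ otherwise. The caps $A+1$ and $A$ add up to $A\binom{2d}2+2\binom d2=\delta$. So the corresponding term of $q^{-\delta}\sum s^at^b$ is a polynomial in $s,t$ which vanishes at the origin to order at least
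\[\sum_i(|\nu_i|-1)+2\sum_{i<j}(A-|\nu_i-\nu_j|)_+.\]
Now apply Lemma~\ref{lem:energy}.
\end{proof}

\section{Torus knots and the Brownian bridge}

In this section we compute $P_X=P_R$ for the branches of Theorem~\ref{thm:neg}, and find the limit of its moments. From now on $n=Bd+1$. At first we allow any $B\ge0$.

\subsection{A formula for $P_X$}
After a change of coordinates, $x=\tau^{2d}$ and $y=\tau^{md}+\cdots$. Put $\pi=y/x^A$ and $z=\pi^2/x$. Then $R$ is the cable of $R'=\FF[[\pi,z]]=\FF[[\tau^d,\pi]]$. This ring has semigroup $\langle d,n\rangle$, and is generated by $\pi$ and an element of order $n$. Grade $V$ by powers of $\pi^{1/d}$, so that Lemma~\ref{lem:gkm} applies with $\pi$ in place of $x$ and with $\sigma=n/d$. The resulting cells are those of \cite{Hi}.

A graded lattice is a nonempty set $\Delta\subset\ZZ$, bounded below and stable under adding $d$ and $n$. Its $d$ generators $g\in\Delta\setminus(\Delta+d)$ break into \emph{runs}, the maximal progressions with difference $n$. A graded chain is a labelling $w$ of the generators by positive integers which increases weakly along runs. Since $(\fg/\fp)_{n/d}=0$ and $\delta'=B\binom d2$, formula \eqref{eq:gp} shows that $\delta'-D$ equals
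\[c(\Delta,w)=\sum_{g>g'}\Big(B-\Big\lfloor\frac{g-g'}d\Big\rfloor-\mathbf 1_{w(g)<w(g')}\Big)_+.\]
By Proposition~\ref{prop:cable} and the weighted form of \eqref{eq:average},
\begin{equation}\label{eq:PX}
P_X=\Lambda\Big(\frac{(1-s)(1-t)}{1-st}\sum_{\Delta,w}s^{a(\Delta)}t^{b(\Delta)}(st)^{c(\Delta,w)}Y^w\Big).
\end{equation}

We first sum over translates of $\Delta$. As $v$ runs through $\ZZ$, the point $(\#\Delta_{<v},\,\#(\ZZ_{\ge v}\setminus\Delta))$ traces the outer rim of a Young diagram $\lambda(\Delta)\subset\ZZ_{\ge0}^2$. The diagonal rays starting at these points fill the complement of the diagram. So the prefactor and the translates combine to give
\[D_\Delta=1-(1-s)(1-t)\sum_{(a,b)\in\lambda(\Delta)}s^at^b.\]

Next we sum over $w$. Call generators $g'<g$ \emph{close} if $g-g'<n$. The theorem of Alexandersson and Sulzgruber \cite{AS} on vertical-strip LLT polynomials, after exchanging elementary and complete symmetric functions, reads
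\[\sum_w(st)^{\#\{\text{close }g'<g\,\mid\,w(g')\le w(g)\}}\,Y^w=\sum_E(st-1)^{|E|}h_{\mu(E)}.\]
Here $E$ runs over sets of close pairs. Each generator is sent to the largest one reachable from it by moving upward along runs and pairs in $E$, and $\mu(E)$ lists the sizes of the fibres. The identity holds equally for any union of runs.

The exponent on the left differs from $c(\Delta,w)$ by $B-1-\lfloor(g-g')/d\rfloor$ for each close pair. We join each close pair by one edge, and by this many additional edges which are ignored in forming $\mu(E)$. With $E$ now running over sets of edges,
\begin{equation}\label{eq:main}
P_X=\sum_{\Delta\bmod\ZZ}D_\Delta\sum_E(st-1)^{|E|}\Lambda(h_{\mu(E)}).
\end{equation}

\begin{example}
For $d=2$ and $B=1$, the sets $\ZZ_{\ge0}$ and $\{0,2,3,\dots\}$ contribute $e_2+st\,h_2$ and $(s+t-st)h_2$. So $P_X=\Lambda(e_2+(s+t)h_2)$.
\end{example}

\begin{proposition}\label{prop:support}
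$P_X$ is a symmetric polynomial in $s,t$, of degree at most $\delta$ in each. For the complex branch $X$ we have $P_X(1,1)=\chi(\overline J)$ and
\[\frac{P_X}{1-s}=t^\delta\sum_ls^l\,\wtp(X^{[l]})\big|_{q=1/st}.\]
For fixed $m$ and $B\ge2$, every monomial of $P_X$ has total degree at least $c_*(B-1+2\sqrt2A)d^{3/2}-O(d)$.
\end{proposition}

\begin{proof}
Truncate the parameterization of $X$ far beyond the conductor, and spread it out over a finitely generated ring in which the characteristic coefficients and small primes are invertible. By \eqref{eq:lambda}, \eqref{eq:main} and Proposition~\ref{prop:links}, the number of points of $X^{[l]}$ over every finite field specialization is a fixed rational function of $q$. Having integer values, it is a polynomial. By Katz's theorem \cite{Ka}, such a counting polynomial is the weight polynomial. The Hilbert schemes stabilize to $\overline J$, so $P_X$ is a Laurent polynomial with $P_X(1,1)=\chi(\overline J)$ and $t$-degree at most $\delta$. It is symmetric by Section~\ref{sec:lattices}.

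In \eqref{eq:PX}, Lemma~\ref{lem:energy} applied to the numbers $g/d$ gives $a+b+2c\ge c_*(B-1)d^{3/2}-O(d)$. Expand the argument of $\Lambda$ in power sums and use Proposition~\ref{prop:links}(1). This shows that $P_X$ is regular at the origin and vanishes there to the stated order.
\end{proof}

\subsection{A random walk}
Put $\phi_k=P_{(k)}(1,1)$. By Proposition~\ref{prop:links}(2), the value of $\Lambda$ at $s=t=1$ is the ring homomorphism $\Lambda^0:p_k\mapsto\phi_k$. Taking $B=0$ in \eqref{eq:main} shows that $\chi_k:=\Lambda^0(h_k)$ is the Euler characteristic of $\overline J$ for the generic branch $(\tau^{2k},\tau^{mk}+\tau^{mk+1})$. By \cite[\S1]{GMO} this is the number of Dyck paths in a $2k\times mk$ rectangle. Bizley's formula, recalled there, then says that
\[\sum_k\chi_k\zeta^k=\exp\sum_k\frac{\phi_k\zeta^k}k,\qquad\phi_k=\frac1{m+2}\binom{(m+2)k}{2k}.\]
In particular $\chi_k\ge1$. So for $B\ge1$, $P_X(1,1)$ is at least the number of sets $\Delta$ up to translation, a Fuss--Catalan number, which is at least $2^{d-1}$.

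Let $k$ be a random integer with $\mathrm{Prob}(k)$ proportional to $\chi_k\zeta^k$. Choose $\zeta>0$ so that its mean $\sum\phi_k\zeta^k$ is $1/B$; then $\zeta\to0$ as $B\to\infty$. Its variance is $\sum k\phi_k\zeta^k$. Define $\vartheta>0$ by $\vartheta^2=B^3\operatorname{Var}(k)$. Expanding in $1/B$,
\[\vartheta=B+\frac{\phi_2}{2\phi_1^2}+O(1/B),\qquad\frac{\phi_2}{2\phi_1^2}=\frac{(2m+1)(2m+3)}{3(m+1)}<\frac43(m+1).\]
For $m\ge47$ the last number is less than $\sqrt2(m-1)-1$. So for large $B$,
\begin{equation}\label{eq:gap}
\vartheta<B-1+2\sqrt2A.
\end{equation}

\subsection{Moments}
Let $\beta$ be a standard Brownian bridge on $[0,1]$, let $L$ be its occupation density, and put
\[Q=\frac12\int_\RR L^2=\iint_{r<r'}\delta_0(\beta_r-\beta_{r'})\,dr\,dr'.\]
Let $\lambda(\beta)\subset\RR_{\ge0}^2$ be the bounded region between the axes and the curve
\begin{equation}\label{eq:curve}
v\mapsto\Big(\int_0^1(v-\beta)_+,\ \int_0^1(\beta-v)_+\Big),\qquad\min\beta<v<\max\beta.
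\end{equation}

\begin{proposition}\label{prop:moments}
Fix $B$ sufficiently large. As $d\to\infty$, coefficient by coefficient in $\xi$ and $\eta$,
\[\frac{P_X(e^{\xi/(\vartheta d^{3/2})},e^{\eta/(\vartheta d^{3/2})})}{P_X(1,1)}\longrightarrow\EE\Big[e^{(\xi+\eta)Q}\Big(1-\xi\eta\iint_{\lambda(\beta)}e^{\xi a+\eta b}\,da\,db\Big)\Big].\]
\end{proposition}

\begin{proof}
Given $k_1,\dots,k_n\ge0$ with sum $d$, divide $0,\dots,d-1$ into consecutive blocks of these sizes, and put $g_i=ni-d(r-1)$ for $i$ in the $r$th block. These are the generators of a set $\Delta$ whose runs are the nonempty blocks. Every $\Delta$ arises, up to translation, from exactly $n$ sequences. At $s=t=1$ its weight in \eqref{eq:main} is $\prod\chi_{k_r}$. After dividing by $P_X(1,1)$, we may therefore regard the $k_r$ as independent copies of $k$, conditioned on having sum $d$. The conditioning event has probability of order $d^{-1/2}$.

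Let $U_r=\sum_{r'\le r}(Bk_{r'}-1)$. The integer parts of $g_i/d$ in the $r$th run are $U_{r-1},U_{r-1}+B,\dots$, and the fractional parts increase with $i$. So the edges between runs $r<r'$ depend only on $k_r$, $k_{r'}$ and the \emph{offset} $U_{r'-1}-U_{r-1}$, and there are none unless the offset is $O(k_r+k_{r'})$. The rescaled path $U/(\vartheta\sqrt d)$ converges to $\beta$ \cite{Li}, and $\lambda(\Delta)/(\vartheta d^{3/2})$ converges with it to $\lambda(\beta)$. For the unconditioned walk we have, uniformly in $v$ and $g\le n$,
\begin{equation}\label{eq:local}
\EE\Big[\big(1+\max_{r\le g}|U_r|/\sqrt d\big)^j\,\mathbf 1_{U_g=v}\Big]=O_j\big((1+g)^{-1/2}\big).
\end{equation}
To see this, cut the walk in half, and apply the maximal inequality to one half and the local limit theorem to the other.

\emph{Expansion.} Write $\partial_k=\partial/\partial p_k$. By the definition of $P^c$, we have $\Lambda=\Lambda^0\circ\exp\mathcal D$, where
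\[\mathcal D=\sum_k(P^c(k)-\phi_k)\,\partial_k+\sum_{\ell\ge2}\frac1{\ell!}\sum_{k_1,\dots,k_\ell}P^c(k_1,\dots,k_\ell)\,\partial_{k_1}\cdots\partial_{k_\ell}.\]
Expand \eqref{eq:main} in $\log s$ and $\log t$. A term of degree $j$ takes degree $j_1$ from $D_\Delta$, degree $j_2\ge|E|$ from $(st-1)^{|E|}$, and degree $j_3$ from $\exp\mathcal D$. The first factor is $O(d^{3j_1/2}(1+\max|U|/\sqrt d)^{j_1})$. By Proposition~\ref{prop:links}(2), the last involves at most $j_3$ derivatives.

\emph{Error terms.} Mark the runs which meet $E$ or on which a derivative falls. Say there are $p$ of them, joined by $E$ into $\gamma$ clusters. The function $h_{\mu(E)}$ factors over clusters and unmarked runs, and $\partial_kh_i=h_{i-k}/k$. Fix the marked runs, and sum over the edges between them and the indices of the derivatives. By Proposition~\ref{prop:links}(2), the resulting weight is
\[O\Big(\prod_{\text{marked}}C_1^{k_r}\prod_{\text{unmarked}}\chi_{k_r}\Big).\]
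The implied constant may depend on $j$ and $B$, but $C_1$ depends only on $m$. We take $B$ so large that $C_1\zeta<1$. The sums over the sizes of the marked runs then converge, even with polynomial factors.

The marked runs cut the cycle $\ZZ/n$ into $p$ stretches. A marked run which is not the first of its cluster confines the increment of $U$ on the preceding stretch to $O(\sum_{\text{marked}}k_r)$ values, given the earlier increments. The conditioning fixes the increment on the last stretch. Apply \eqref{eq:local} to these $p-\gamma+1$ stretches, sum over the positions of the marked runs, and divide by the probability of the conditioning. The contribution is
\[O\big(d^{3j_1/2}\cdot d^{\,p-(p-\gamma+1)/2+1/2}\big)=O\big(d^{3j_1/2+(p+\gamma)/2}\big).\]
A cluster with $i\ge1$ edges adds at most $(i+2)/2$ to $(p+\gamma)/2$, which is less than $3i/2$ unless $i=1$. A cluster without edges adds $1$, and there are at most $j_3$ of these. So the contribution is $o(d^{3j/2})$ unless $j_3=0$ and $E$ consists of $j_2$ edges joining disjoint pairs of runs.

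\emph{Main terms.} In the remaining terms, each pair of runs multiplies the weight $\prod\chi_{k_r}$ by
\[\bar c=\frac1{\chi_k\chi_{k'}}\Lambda^0\Big(\sum_wc(w)Y^w\Big).\]
Here $k,k'$ are the sizes of the two runs, $w$ labels only these runs, and $c(w)$ is the part of $c(\Delta,w)$ coming from pairs between them. Summed over all offsets, a pair of generators contributes $B^2$ to $c(w)$ if its labels differ, and $B^2+B$ if they agree. Now
\[\sum_i\Big(\frac{\zeta Y_i}{1-\zeta Y_i}\Big)^2=\sum_k(k-1)p_k\zeta^k,\]
so the average number of pairs with equal labels, under $\Lambda^0$ and for independent $k,k'$, is $\operatorname{Var}(k)-1/B$. Hence
\[\sum_{\text{offsets}}\EE\,\bar c=B^2\cdot B^{-2}+B\big(\operatorname{Var}(k)-1/B\big)=\vartheta^2/B^2.\]

Apply the local limit theorem and the invariance principle on each stretch. The increment of $U$ on a stretch lies in one class modulo $B$, but all classes occur equally often as the length varies. By \eqref{eq:local}, the terms having a stretch shorter than $\varepsilon n$ are negligible as $\varepsilon\to0$. The rest form a Riemann sum, in which each pair of runs becomes
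\[n^2\cdot\frac{\vartheta^2}{B^2}\cdot\frac1{\vartheta\sqrt d}\iint_{r<r'}\delta_0(\beta_r-\beta_{r'})\,dr\,dr'\ \sim\ \vartheta d^{3/2}Q.\]
So, after rescaling, the sum over $E$ contributes $(\xi+\eta)^{j_2}Q^{j_2}/j_2!$ inside the expectation. The factor from $D_\Delta$ is a continuous functional of the path of polynomial growth, and \eqref{eq:local} lets it pass to the limit as well.
\end{proof}

\section{Negative coefficients}

We finish by comparing Propositions~\ref{prop:support} and \ref{prop:moments}. The last ingredient is that the bridge can approach the bound of Lemma~\ref{lem:energy}.

\begin{lemma}\label{lem:bridge}
For every $c>c_*$, the event $2Q+\int_0^1|\beta|<c$ has positive probability.
\end{lemma}

\begin{proof}
The probability density $\rho(x)=\frac12(\sqrt2-|x|)_+$ has $\int\rho^2+\int|x|\rho=c_*$. Perturb it so that it is bounded below on its support, keeping this sum less than $c$. It is then the distribution of the values of a Lipschitz $1$-periodic function $f$ with $f(0)=0$. By the Cameron--Martin theorem, for each integer $K$ the law of $\beta^K_r=\beta_r+f(Kr)$ is equivalent to that of $\beta$.

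As $K\to\infty$, the occupation density $L_K$ of $\beta^K$ converges weakly to $L*\rho$. Uniformly in $K$,
\[\EE|\widehat L_K(\xi)|^2\le\iint e^{-\xi^2|r-r'|(1-|r-r'|)/2}\,dr\,dr'=O(\xi^{-2}).\]
By Plancherel's formula, $\int L_K^2$ therefore converges in probability to $\int(L*\rho)^2\le\int\rho^2$. Also $\int|\beta^K|\le\int|x|\rho+\max|\beta|$, and $\max|\beta|$ is as small as we like with positive probability. So for large $K$ the inequality holds for $\beta^K$ with positive probability, and hence also for $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
Fix $B$ so that \eqref{eq:gap} and Proposition~\ref{prop:moments} hold. If no $N$ works, there is a sequence of $d\to\infty$ along which all coefficients of all $\wtp(X^{[l]})$ with $l<\delta$ are at least $-d^{-N(d)}P_X(1,1)$, where $N(d)\to\infty$. Write $P_X=\sum p(a,b)s^at^b$. As $P_X$ is symmetric,
\[H=\frac{P_X(st,1)-P_X(s,t)}{(1-s)(1-t)}\]
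is a symmetric polynomial. For $a\le b$, its coefficient at $s^at^b$ is
\begin{equation}\label{eq:H}
H(a,b)=\sum_{b'>b}\ \sum_{a'\le a}p(a',b').
\end{equation}
By Proposition~\ref{prop:support}, the inner sum is zero or a coefficient of $\wtp(X^{[l]})$ with $l=\delta+a-b'<\delta$.

Let $\mu_d$ be the measure with mass $H(a,b)/(\vartheta^2d^3P_X(1,1))$ at the point $(a,b)/(\vartheta d^{3/2})$. Since $\delta=O(d^2)$, all moments of the negative part of $\mu_d$ tend to zero. By Proposition~\ref{prop:moments}, the moments of the positive part converge to those of the density
\[H_\infty(a,b)=\mathrm{Prob}\big((a-Q,b-Q)\in\lambda(\beta)\big).\]
Both $Q$ and $\max|\beta|$ have exponential moments, so this density is determined by its moments. Thus $\mu_d$ converges weakly to it.

By \eqref{eq:gap} and Proposition~\ref{prop:support}, there is a $c>c_*$ such that $p(a,b)=0$ whenever $a+b<c\,\vartheta d^{3/2}$ and $d$ is large. In this range \eqref{eq:H} does not depend on $b$. Hence the distribution $\partial H_\infty/\partial b$ vanishes on the open triangle
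\[0<a<b,\qquad a+b<c.\]

On the other hand, the curve \eqref{eq:curve}, translated by $(Q,Q)$, is the graph of a continuous, strictly decreasing function of $a$, and $-\partial H_\infty/\partial b$ is the expectation of the measure $da$ on this graph. Its point with $v=0$ has $a+b=2Q+\int|\beta|$. By Lemma~\ref{lem:bridge} and the symmetry $\beta\mapsto-\beta$, with positive probability this point satisfies $a+b<c$ and $a\le b$. The graph then enters the open triangle for small $v<0$. So $\partial H_\infty/\partial b$ does not vanish there, a contradiction.
\end{proof}

\end{document}
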